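# Reordering a Matrix into Hankel or Toeplitz Form: A Quasi-Polynomial Algorithm and a Hardness Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding whether the rows and columns of a given matrix can be permuted so that it becomes Hankel or Toeplitz. For square 0/1 matrices, the question of whether this problem is NP-hard has been open since 2015. We give a deterministic quasi-polynomial algorithm, so the answer is negative unless all of NP can be solved in quasi-polynomial time. The same algorithm recognizes Toeplitz graphs. Its analysis rests on a new inequality: deleting the last index of a Toeplitz matrix of order $n$ enlarges its automorphism group by a factor of at most $n^{\log_2 n+2}$. We also show that the largest number of Hankel matrices obtainable from one $r\times r$ matrix is $r^{\Theta(\log r)}$. In contrast, for every fixed $\varepsilon>0$, the problem is NP-complete for 0/1 matrices with $r$ rows and at most $r^{1+\varepsilon}$ columns.

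## I. Introduction

Suppose that we are given an $r\times c$ matrix $M$ and wish to write it as
$$M=\Pi_1H\Pi_2, \tag{1}$$
where $\Pi_1,\Pi_2$ are permutation matrices and $H$ is a Hankel matrix, meaning that $H(i,j)$ depends only on $i+j$. We call such an $H$ a *Hankel form* of $M$. Reversing the columns of $H$ gives a Toeplitz matrix, whose entries depend only on $j-i$. Hankel forms and *Toeplitz forms* are therefore in bijection. By transposing, we may assume that $r\le c$.

This paper asks how hard it is to decide whether (1) has a solution, and to find one. The entries are arbitrary symbols, and no monotonicity or genericity is assumed. The difficulty comes from repeated entries, which can make exponentially many partial orderings look equally good.

### A. Hankelability and Toeplitz Graphs

Two instances of the problem are of particular interest.

**Example 1 (Hankelability).** The input is a square 0/1 matrix, and the task is to find a Hankel form if one exists. The question "Is Hankelability NP-hard?" was posed in 2015 and appears in the Stanford UQ collection of unsolved questions [1]. For a fixed order of the rows, ordering the columns is an Euler trail problem. Trying all row orders then takes time $r!\,r^{O(1)}$.

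**Example 2 (Toeplitz graph recognition).** A graph is Toeplitz if its vertices can be numbered so that the adjacency of $i$ and $j$ depends only on $|i-j|$ [2]. Recognizing these graphs amounts to putting an adjacency matrix into Toeplitz form with the same permutation on rows and columns. The class contains all circulant graphs, for which polynomial-time recognition is already a substantial theorem [7].

### B. Toeplitz Layouts

We treat both examples in one framework. Let $X=(X(u,v))_{u,v\in V}$ be a square matrix with $|V|=n$. A *shape* is a tuple $(n_1,\dots,n_p)$ of positive integers with sum $n$, and we write $\ell=\min_s n_s$. A *layout* of this shape lists the elements of $V$, each exactly once, in $p$ sequences
$$v_{s,1},\dots,v_{s,n_s},\qquad s=1,\dots,p.$$

**Definition 1.** A layout is *Toeplitz* if
$$X(v_{s,i},v_{s',i'})=X(v_{s,i+1},v_{s',i'+1})\quad\text{whenever } i<n_s \text{ and } i'<n_{s'}. \tag{2}$$
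The correspondingly reordered matrix, a $p\times p$ array of Toeplitz blocks, is called a *form* of $X$.

Example 2 is the case $p=1$. Block Toeplitz matrices with $p\times p$ blocks correspond to the shape $(n/p,\dots,n/p)$.

For problem (1), let $V$ consist of the rows and the columns of $M$, and use the shape $(r,c)$. Put $X(u,v)=M(u,v)$ when $u$ is a row and $v$ is a column. Use three new symbols for the row–row, column–column and column–row entries. By (2), the diagonal of $X$ is constant along each sequence of a Toeplitz layout, so one sequence lists the rows and the other lists the columns. The forms of $X$ with the rows first correspond exactly to the Toeplitz forms of $M$.

### C. Main Results and Contributions

We prove four results.

1. **(Symmetry bound)** Deleting the last element of each sequence in a Toeplitz layout multiplies the order of the automorphism group by at most $n^{p\log\ell+2n/\ell}$.
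2. **(Quasi-polynomial reordering)** All Hankel forms of an $r\times c$ matrix can be listed in time $\exp O(\log^3c+(c/r)\log c)$. Toeplitz graphs on $n$ vertices can be recognized in time $\exp O(\log^3n)$.
3. **(Number of solutions)** The maximum number of Hankel forms of an $r\times r$ matrix is $r^{\Theta(\log r)}$.
4. **(Hardness for rectangular matrices)** For every fixed $\varepsilon>0$, deciding whether a 0/1 matrix has a Hankel form is NP-complete under the restriction $r\le c\le r^{1+\varepsilon}$.

Part 2 answers the question of [1] in the negative, unless NP is contained in quasi-polynomial time. Parts 2 and 4 together locate the onset of NP-hardness at polynomial aspect ratio $c/r$. We do not obtain a polynomial-time algorithm for square matrices, and whether one exists remains open.

### D. Related Works

Toeplitz graphs have been studied with respect to Hamiltonicity [2], bipartiteness [3], coloring [4] and other structural properties [5], [6]. In these works the Toeplitz numbering is given. When the entries of a symmetric Toeplitz matrix decrease away from the diagonal, seriation methods such as [10] apply, but they depend on that monotonicity. We know of no earlier subexponential algorithm for either of our examples.

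The closest results concern circulants. Evdokimov and Ponomarenko [7] recognize circulant graphs in polynomial time. Muzychuk [8] proved that a permutation group of degree $n$ has at most $\varphi(n)$ conjugacy classes of regular cyclic subgroups, where $\varphi$ is Euler's function. Muzychuk and Ponomarenko [9] find these classes in polynomial time. All three works use the fact that the cyclic shift is an automorphism. For a Toeplitz matrix, the shift is only an isomorphism between two submatrices.

We use several existing ideas. Viewing an isomorphism between vertex-deleted subgraphs as a partial automorphism is familiar from the theory of pseudosimilar vertices [14]. Keeping one partial solution per isomorphism class is standard in exhaustive generation [15]. Passing from second differences to first differences at the cost of a logarithm is a classical dyadic argument [16]. The link between overlapping words and Euler trails is also classical; see [17]. Finally, we call Babai's graph isomorphism algorithm [11], [12] as a subroutine.

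### E. Organization

Section II states the symmetry bound, and Section III derives the algorithm from it. Section IV determines the possible number of Hankel forms. Section V treats rectangular matrices, and Section VI discusses the remaining questions. The proofs are in Sections VII and VIII.

### F. Notation

Logarithms are in base 2. An *isomorphism* from a matrix $X$ on $V$ to a matrix $X'$ on $V'$ is a bijection $\phi:V\to V'$ with $X'(\phi(u),\phi(v))=X(u,v)$ for all $u,v$. The automorphisms of $X$ form the group $\operatorname{Aut}(X)$, which is trivial if $V$ is empty. For $S\subseteq V$, we write $X-S$ for the principal submatrix on $V\setminus S$.

The *graph* of a 0/1 matrix is the bipartite graph in which a row is joined to a column when their common entry is 1. Its isomorphisms are understood to map rows to rows. Only equalities between entries matter, so we assume that each entry has $O(\log n)$ bits.

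## II. Symmetries of Toeplitz Matrices

Deleting one index from an arbitrary matrix can create a very large group. For example, a matrix that is constant outside its first row, and has distinct entries in that row, has no nontrivial automorphism. After its first index is deleted, it has $(n-1)!$ automorphisms. Our first theorem shows that nothing similar happens at the end of a Toeplitz matrix.

**Theorem 1 (Symmetry bound).** *Suppose that $X$ has a Toeplitz layout of shape $(n_1,\dots,n_p)$, and let $Z$ be the set of last elements of its sequences. Then*
$$|\operatorname{Aut}(X-Z)|\le n^{\,p\lfloor\log\ell\rfloor+2n/\ell}\,|\operatorname{Aut}(X)|.$$

For $p=1$, the factor is at most $n^{\log n+2}$. The proof compares truncations of the layout at all scales. For $0\le j\le\ell$, let $X_j$ be obtained by deleting the last $j$ elements of every sequence, and put $g_j=|\operatorname{Aut}(X_j)|$.

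**Proposition 1 (Approximate log-convexity).** *For every integer $j\ge1$ with $2j\le\ell$,*
$$g_j^2\le n^{2pj}\,g_0\,g_{2j}.$$

Thus, if deleting $j$ elements per sequence creates many symmetries, deleting $2j$ creates them at almost the same rate. A very high rate at $j=1$ would persist until $j$ is of order $\ell$, where it would produce more than $n!$ automorphisms.

## III. Quasi-Polynomial Reordering via Chain Growing

The algorithm guesses the ends of the sequences and then grows the sequences one element at a time. Assume for now that $\ell\ge2$, and set
$$B=n^{\,p(\lfloor\log\ell\rfloor+2)+\lceil2n/\ell\rceil}. \tag{3}$$

Fix $2p$ distinct elements $a_1,\dots,a_p,z_1,\dots,z_p$, called the *ends*. Put $A=\{a_1,\dots,a_p\}$ and $Z=\{z_1,\dots,z_p\}$. Let $\Phi$ be the set of isomorphisms from $X-Z$ to $X-A$, and let $G$ be the subgroup of $\operatorname{Aut}(X)$ that fixes every end.

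A *link* is a pair $(s,i)$ with $1\le i<n_s$. We order the $n-p$ links lexicographically.

**Definition 2.** A *partial layout* $\lambda$ of length $t$ assigns distinct elements of $V$ to the following positions:

- the positions $(s,1)$ and $(s,n_s)$, which receive $v_{s,1}=a_s$ and $v_{s,n_s}=z_s$;
- the position $(s,i+1)$, for each of the first $t$ links $(s,i)$.

Put
$$\Phi(\lambda)=\{\phi\in\Phi:\ \phi(v_{s,i})=v_{s,i+1}\text{ for each of the first }t\text{ links }(s,i)\}.$$
We call $\lambda$ *viable* if $\Phi(\lambda)\ne\emptyset$. Two partial layouts of the same length are *equivalent* if an element of $G$ maps one to the other, position by position.

The last link of a sequence adds a constraint but no new element. By (2), the viable partial layouts of length $n-p$ are exactly the Toeplitz layouts with the given ends.

> **Algorithm 1 (Chain growing).**
>
> **Input:** a matrix $X$ and a shape.
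>
> For every choice of ends:
>
> 1. If $\Phi=\emptyset$, go to the next choice. Otherwise, let $\mathcal L_0$ consist of the partial layout of length 0.
> 2. For $t=1,\dots,n-p$, start with an empty list $\mathcal L_t$ and examine all extensions of members of $\mathcal L_{t-1}$ to length $t$. Add an extension to $\mathcal L_t$ if it is viable and is not equivalent to a current member. As soon as $|\mathcal L_t|>B$, abandon this choice of ends.
> 3. Record the members of $\mathcal L_{n-p}$.
>
> **Output:** the recorded layouts and their forms.

Viability does not guarantee that a partial layout can be completed, because a member of $\Phi$ may have cycles that the growing sequences never visit. There can also be exponentially many viable partial layouts. The next proposition bounds their number up to equivalence.

**Proposition 2 (Counting partial layouts).** *For every choice of ends and every $t$, the viable partial layouts of length $t$ fall into at most $|\operatorname{Aut}(X-Z)|/|G|$ equivalence classes.*

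By Theorem 1, this ratio is at most $B$ whenever the ends belong to a Toeplitz layout. The cutoff in Step 2 therefore discards only choices that have no solution.

**Theorem 2 (Guarantee for chain growing).** *For every shape, $X$ has at most $n^{2p}B$ forms. They can all be listed, each with a layout realizing it, in deterministic time $n^{O(p\log n+n/\ell)}$, given an oracle for isomorphism of matrices of order at most $n$.*

Matrix isomorphism reduces to graph isomorphism in polynomial time [13]. Babai [11] proved that isomorphism of $n$-vertex graphs can be decided in deterministic quasi-polynomial time, and Helfgott's analysis [12] gives the bound $\exp O(\log^3n)$. Substituting this for the oracle, and using Section I-B, gives the following.

**Corollary 1.**

1. *All Hankel forms of an $r\times c$ matrix with $r\le c$ can be listed in time $\exp O(\log^3c+(c/r)\log c)$.*
2. *In time $\exp O(\log^3n)$, one can decide whether a simultaneous permutation of rows and columns makes an $n\times n$ matrix Toeplitz, and find such a permutation. This includes the recognition of Toeplitz graphs and digraphs.*

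*In particular, neither square Hankelability nor Toeplitz graph recognition is NP-hard, even under polynomial-time Turing reductions, unless every problem in NP can be solved in quasi-polynomial time.*

## IV. The Number of Hankel Forms

We next ask to what extent $M$ determines $H$ in (1). Let $f(r)$ be the maximum number of distinct Hankel forms of an $r\times r$ matrix.

**Theorem 3 (Number of solutions).** *For $r\ge4$,*
$$(\lfloor\sqrt r\rfloor-1)^{\lfloor(\log r)/2\rfloor}\le f(r)\le(2r)^{2\log r+12}.$$
*The lower bound holds already for 0/1 matrices. Hence $f(r)=r^{\Theta(\log r)}$.*

Listing all Hankel forms therefore cannot be done in polynomial time. The theorem also shows that the logarithm in Theorem 1 is necessary for $p=2$. Indeed, by Proposition 2 and inequality (4) below, the number of forms is at most $n^{4p}$ times the largest ratio $|\operatorname{Aut}(X-Z)|/|\operatorname{Aut}(X)|$ over the Toeplitz layouts of $X$. For the shape $(r,r)$, this ratio can thus be as large as $r^{(1/4-o(1))\log r}$.

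## V. Hardness for Rectangular Matrices

The running time in Corollary 1 is exponential in the aspect ratio. The next theorem shows that a small polynomial aspect ratio already makes the problem hard.

**Theorem 4 (NP-completeness).** *For every fixed $\varepsilon>0$, it is NP-complete to decide whether an $r\times c$ matrix with entries in $\{0,1\}$ and $r\le c\le r^{1+\varepsilon}$ has a Hankel form.*

If instead $c/r=r^{o(1)}$, Corollary 1 gives running time $\exp(r^{o(1)})$. No such restriction of the problem is NP-hard unless the Exponential Time Hypothesis [19] fails. In this sense, the range of aspect ratios in Theorem 4 is best possible.

The reduction passes through an ordering problem for weighted set systems.

**Definition 3.** Let $w$ be a function on the subsets of a finite set $R$. An ordering $\rho_1,\dots,\rho_r$ of $R$, with successor map $\phi(\rho_i)=\rho_{i+1}$, is *stationary* for $w$ if
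$$w(S)=w(\phi(S))\quad\text{for all }S\subseteq R\setminus\{\rho_r\}.$$
We call $w$ *admissible* if $|R|\ge6$, its values are nonnegative integers, and it vanishes on sets of more than four elements. Its values on the smaller sets are given in unary.

**Lemma 1.** *It is NP-hard to decide whether an admissible function has a stationary ordering.*

We then turn $w$ into a matrix with row set $R$. Call a 0/1 matrix *robustly connected* if its graph is connected and remains connected after deleting at most one row and at most one column.

**Lemma 2.** *Given an admissible $w$, one can construct in polynomial time a robustly connected 0/1 matrix $M$, with $|R|$ rows and at least $|R|$ columns, that has a Hankel form if and only if $w$ has a stationary ordering.*

The last lemma enlarges a matrix without changing its aspect ratio.

**Lemma 3.** *Let $M$ be a robustly connected 0/1 matrix with at least two rows and two columns, and let $k\ge1$. Then $M$ has a Hankel form if and only if the block diagonal matrix $M^{\oplus k}$, made of $k$ copies of $M$, has one.*

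## VI. Discussion

The main remaining question is whether square Hankelability and Toeplitz graph recognition are in P. Our algorithm has two superpolynomial costs: the isomorphism tests and the lengths of the lists. By Theorem 3, the second cost is unavoidable when all Hankel forms are required. A faster decision procedure would have to discard some solutions as well as dead ends.

Proposition 1 uses the fact that a matrix entry has only two indices. An entry that involves both ends of the layout cannot also involve its middle. This fails for tensors, and so does the algorithmic conclusion. Applying Lemma 1 to $Y(u_1,\dots,u_4)=w(\{u_1,\dots,u_4\})$ shows that it is NP-hard to decide whether a simultaneous permutation makes a symmetric tensor of order four invariant under shifting all indices by one. We do not know the complexity for order three.

## VII. Proof of Main Results

### A. Proof of Proposition 1

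Let $P$ consist of the first $j$ elements of every sequence, and let $Q$ consist of the last $j$. These sets have $pj$ elements each, and they are disjoint because $2j\le\ell$. Put $W=V\setminus(P\cup Q)$. Applying (2) $j$ times gives
$$X-P\cong X-Q=X_j,\qquad X-(P\cup Q)\cong X_{2j}.$$

Let $F_1$ be the group of automorphisms of $X-Q$ that fix $P$ pointwise. Let $F_2$ be the group of automorphisms of $X-P$ that fix $Q$ pointwise. The pointwise stabilizer of $pj$ points has index at most $n^{pj}$, so
$$|F_1|,\ |F_2|\ge g_j\,n^{-pj}.$$
Restriction to $W$ identifies both groups with subgroups of $\operatorname{Aut}(X-(P\cup Q))$. Their product set therefore satisfies $|F_1F_2|\le g_{2j}$.

Take $\sigma\in F_1\cap F_2$, and extend it to $V$ by the identity on $P\cup Q$. We claim that $X(\sigma(u),\sigma(v))=X(u,v)$ for all $u,v\in V$.

- If neither $u$ nor $v$ lies in $Q$, this holds because $\sigma\in F_1$.
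- If neither lies in $P$, it holds because $\sigma\in F_2$.
- Otherwise, one lies in $P$ and the other in $Q$, and $\sigma$ fixes both.

Hence $|F_1\cap F_2|\le g_0$. The product formula for subgroups now gives
$$g_j^2\,n^{-2pj}\le|F_1|\,|F_2|=|F_1\cap F_2|\,|F_1F_2|\le g_0\,g_{2j}.\qquad\blacksquare$$

### B. Proof of Theorem 1

For $1\le j\le\ell$, let $D_j=j^{-1}\log(g_j/g_0)$. Divide the inequality of Proposition 1 by $g_0^2$ and take logarithms. This gives
$$D_j\le D_{2j}+p\log n\qquad\text{for }2j\le\ell.$$
Put $J=2^{\lfloor\log\ell\rfloor}$, so that $\ell/2<J\le\ell$. Iterating from $j=1$ yields
$$D_1\le D_J+p\lfloor\log\ell\rfloor\log n.$$
Since $g_0\ge1$ and $g_J\le n^n$, we have $D_J\le(2n/\ell)\log n$. The theorem follows because $X_1=X-Z$ and $g_1/g_0=2^{D_1}$. $\blacksquare$

### C. Proof of Proposition 2

If $\Phi$ is empty, there is nothing to prove. Otherwise $|\Phi|=|\operatorname{Aut}(X-Z)|$.

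Every $h\in G$ preserves $V\setminus Z$ and $V\setminus A$, and $\Phi(h\lambda)=h\,\Phi(\lambda)\,h^{-1}$. Thus $G$ acts on the viable partial layouts of length $t$, and its orbits are the equivalence classes.

Any $\phi\in\Phi(\lambda)$ determines $\lambda$ through the ends and the recursion $v_{s,i+1}=\phi(v_{s,i})$. The sets $\Phi(\lambda)$ for distinct partial layouts of length $t$ are therefore disjoint.

Let $\lambda$ be viable, and let $G_\lambda$ be its stabilizer in $G$. The elements of $G_\lambda$ fix every element assigned by $\lambda$. Choose $\phi\in\Phi(\lambda)$. For each $h\in G_\lambda$, the map $\phi\circ h|_{V\setminus Z}$ again lies in $\Phi(\lambda)$. Distinct $h$ give distinct maps, since all of them are the identity on $Z$. Hence $|\Phi(\lambda)|\ge|G_\lambda|$.

The orbit of $\lambda$ has $|G|/|G_\lambda|$ members, and their sets $\Phi(\cdot)$ all have the same size. Together, these sets contain at least $|G|$ elements of $\Phi$. Different orbits use disjoint parts of $\Phi$, so there are at most $|\Phi|/|G|$ orbits. $\blacksquare$

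### D. Proof of Theorem 2

If $\ell=1$, then $B\ge n^{2n}$, and testing all $n!$ layouts proves the theorem. Assume $\ell\ge2$ and run Algorithm 1.

*Correctness.* Every recorded layout is viable and has length $n-p$, so it is Toeplitz.

Conversely, fix ends for which a Toeplitz layout exists. The index of $G$ in $\operatorname{Aut}(X)$ is at most $n^{2p}$. By Theorem 1 and (3),
$$\frac{|\operatorname{Aut}(X-Z)|}{|G|}\le n^{2p}\,\frac{|\operatorname{Aut}(X-Z)|}{|\operatorname{Aut}(X)|}\le B. \tag{4}$$
The members of each list are viable and pairwise inequivalent. By Proposition 2, this choice of ends is never abandoned.

We show by induction that $\mathcal L_t$ meets every class of viable partial layouts of length $t$. This is clear for $t=0$. Let $\lambda$ be viable of length $t\ge1$. Its truncation $\lambda^-$ to length $t-1$ is viable, so $h\lambda^-\in\mathcal L_{t-1}$ for some $h\in G$. Then $h\lambda$ is a viable extension of $h\lambda^-$. It is examined in Step 2, and either it or an equivalent partial layout belongs to $\mathcal L_t$.

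Equivalent layouts differ by an automorphism of $X$ and so have the same form. Hence every form is output. There are at most $n^{2p}$ choices of ends, and each contributes at most $B$ forms.

*Running time.* Each viability or equivalence test is one oracle call. To test viability, attach the tag $(s,i)$ to the diagonal entry of $v_{s,i}$ in $X-Z$ and to that of $v_{s,i+1}$ in $X-A$, for each of the first $t$ links. The isomorphisms between the tagged matrices are exactly the members of $\Phi(\lambda)$.

To test equivalence, take one copy of $X$ for each of the two partial layouts, and tag every assigned element with its position. The ends are tagged, so any isomorphism between the two copies belongs to $G$ and maps one partial layout to the other.

For each choice of ends there are fewer than $n$ rounds. A round examines at most $nB$ extensions, and each needs at most $B+1$ tests. The total number of tests is at most $2n^{2p+2}B^2$, with polynomial work per test. By (3), the running time is $n^{O(p\log n+n/\ell)}$. $\blacksquare$

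### E. Proof of Theorem 3

For the upper bound, apply Theorem 2 with $p=2$, $n=2r$ and $\ell=r$. Then $n^{2p}B\le(2r)^{2\log r+12}$.

For the lower bound, put $k=\lfloor(\log r)/2\rfloor$ and $q=\lfloor\sqrt r\rfloor$. Let $T_0$ be a single edge joining a row to a column. Obtain $T_{h+1}$ from $T_h$ by attaching a new leaf to every vertex.

Given $m=(m_1,\dots,m_k)\in\{1,\dots,q-1\}^k$, define
$$N_0=0,\qquad N_s=2N_{s-1}+m_s\quad(1\le s\le k).$$
Let $C_s(m)$ be the $N_s\times N_s$ matrix with ones at the positions $(i,j)$ satisfying $i+j-1\in\{N_1,\dots,N_s\}$, and zeros elsewhere.

The graph of $C_s(m)$ is obtained from that of $C_{s-1}(m)$ by adding new vertices and the perfect matching $i+j-1=N_s$. An old row $i\le N_{s-1}$ is matched with the column $N_s+1-i>N_{s-1}$, which is new. Likewise, every old column is matched with a new row. The remaining $N_s-2N_{s-1}=m_s$ matching edges join two new vertices. So step $s$ attaches a leaf to every old vertex and adds $m_s$ isolated edges.

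It follows that the graph of $C_k(m)$ is the disjoint union of $m_s$ copies of $T_{k-s}$, for $s=1,\dots,k$. The order of $C_k(m)$ is $N_k=\sum_sm_s2^{k-s}$.

Put $m'=(q-m_1,\dots,q-m_k)$. The orders of $C_k(m)$ and $C_k(m')$ add up to $q(2^k-1)\le r$. Let $H(m)$ be the $r\times r$ matrix that has $C_k(m)$ in its upper left corner, the rotation of $C_k(m')$ by $180^\circ$ in its lower right corner, and zeros elsewhere. The two corners use disjoint rows and disjoint columns. Their ones fill complete antidiagonals of $H(m)$, so $H(m)$ is Hankel.

The graph of $H(m)$ consists of $q$ copies of each of $T_0,\dots,T_{k-1}$, together with $r-q(2^k-1)$ isolated rows and equally many isolated columns. This does not depend on $m$. Hence all the matrices $H(m)$ are Hankel forms of one 0/1 matrix.

Finally, the first row of $H(m)$ has its ones in the columns $N_1<\dots<N_k$, and these numbers determine $m$. The $(q-1)^k$ forms are therefore distinct. $\blacksquare$

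### F. Proof of Theorem 4

The two permutations are a certificate, so the problem is in NP.

Given an admissible $w$, let $M$ be the $r\times c$ matrix from Lemma 2, and put $k=c^{\lceil1/\varepsilon\rceil}$. For fixed $\varepsilon$, the $kr\times kc$ matrix $M^{\oplus k}$ can be constructed in polynomial time. Its aspect ratio satisfies
$$1\le c/r\le c\le k^\varepsilon\le(kr)^\varepsilon.$$
By Lemmas 2 and 3, it has a Hankel form if and only if $w$ has a stationary ordering. Lemma 1 completes the proof. $\blacksquare$

## VIII. Proof of Technical Results

### A. Hardness of Stationary Ordering: Proof of Lemma 1

We reduce from Exact Cover, which is NP-complete [18]. The input is a family $\mathcal S$ of nonempty subsets of $\{1,\dots,m\}$. The question is whether some subfamily contains each element exactly once. We may assume that $m\ge1$ and that every element lies in some set.

**Step I: exact covers as paths.** Let $S_{e,1},\dots,S_{e,d_e}$ be the sets that contain the element $e$. For each *occurrence* $(e,i)$, create two points $x_{e,i}$ and $y_{e,i}$. Let $U$ be the set of all these points. With four more points, put
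$$R=U\cup\{a,a',z',z\},\qquad D=\{a'\}\cup U.$$
Define a bijection $\psi:D\to U\cup\{z'\}$ as follows. It moves each point of the chain
$$a',\ x_{1,1},\dots,x_{1,d_1},\ x_{2,1},\dots,x_{m,d_m},\ z'$$
other than $z'$ to the next one. On the remaining points, $\psi(y_{e,i})=y_{e,i-1}$, where $y_{e,0}=y_{e,d_e}$.

For $\mathcal C\subseteq\mathcal S$, let $\tau_{\mathcal C}$ be the permutation of $D$ that exchanges $x_{e,i}$ and $y_{e,i}$ whenever $S_{e,i}\in\mathcal C$, and fixes all other points.

*Claim.* The path obtained by iterating $\psi\circ\tau_{\mathcal C}$ from $a'$ visits all of $U$ if and only if $\mathcal C$ is an exact cover.

Call the points with first index $e$ the block of $e$. The path can enter this block only at $x_{e,1}$. It can leave only to the first point of the next block, or to $z'$ if $e=m$, and it never returns. Drop $e$ from the notation, and let $I=\{i:S_i\in\mathcal C\}$.

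- If $I=\emptyset$, the path visits $x_1,\dots,x_d$ and misses all the $y_i$.
- If $I\ne\emptyset$, put $i=\min I$ and $j=\max I$. Within the block, the path is
$$x_1,\dots,x_i,\quad y_{i-1},\dots,y_1,\quad y_d,\dots,y_j,\quad x_{j+1},\dots,x_d,$$
where the second and fourth segments may be empty. If $i=j$, this is the whole block. If $i<j$, it misses $x_j$.

So the block is visited completely exactly when $|I|=1$, which proves the claim.

**Step II: the weights.** Define $\omega$ on the subsets of $D$ as follows.

- Put $\omega(\emptyset)=2$ and $\omega(\{a'\})=3$.
- Label the occurrences $4,5,6,\dots$, and let $\omega(\{x_{e,i}\})=\omega(\{y_{e,i}\})$ be the label of $(e,i)$.
- For distinct occurrences with $S_{e,i}=S_{e',i'}$, put $\omega(\{x_{e,i},x_{e',i'}\})=\omega(\{y_{e,i},y_{e',i'}\})=3$.
- Let all other values be zero.

Each $\tau_{\mathcal C}$ preserves $\omega$. Conversely, suppose that a permutation of $D$ preserves $\omega$. By the singleton weights, it fixes $a'$ and maps each pair $\{x_{e,i},y_{e,i}\}$ to itself. For two occurrences of the same set, it exchanges both pairs or neither, since otherwise a set of weight 3 would be mapped to a set of weight 0. Hence the permutation equals $\tau_{\mathcal C}$ for some $\mathcal C$.

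Now define $w$ on the subsets of $R$ by $w(\{a,z\})=1$ and
$$w(\{a,z'\}\cup Q)=w(\{a',z\}\cup\psi(Q))=\omega(Q)\qquad(Q\subseteq D), \tag{5}$$
with all other values zero. Sets of the first kind in (5) contain $a$ but not $z$, and sets of the second kind contain $z$ but not $a$. Thus $w$ is well defined. It is admissible and can be computed in polynomial time.

**Step III: from a cover to an ordering.** Let $\mathcal C$ be an exact cover. Order $R$ by listing $a$, then the path of Step I from $a'$ to $z'$, and then $z$. The successor map $\phi$ equals $\psi\circ\tau_{\mathcal C}$ on $D$, and it satisfies $\phi(a)=a'$ and $\phi(z')=z$.

Let $S\subseteq R\setminus\{z\}$. If $S=\{a,z'\}\cup Q$ with $Q\subseteq D$, then (5) gives
$$w(\phi(S))=\omega(\tau_{\mathcal C}(Q))=\omega(Q)=w(S).$$
Otherwise $w(S)=0$. In this case $\phi(S)$ does not contain $a$ and does not contain both $a'$ and $z$, so $w(\phi(S))=0$ as well. The ordering is stationary.

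**Step IV: from an ordering to a cover.** Let $\rho_1,\dots,\rho_r$ be stationary, with successor map $\phi$. Its reversal is also stationary.

A nonempty set is never equal to its shift. Since $\{a,z\}$ is the only set of weight 1, it must contain $\rho_r$. By reversal, it also contains $\rho_1$. We may therefore assume that $\rho_1=a$ and $\rho_r=z$.

The only sets of weight 2 are $\{a,z'\}$ and $\{a',z\}$, so $\phi$ maps the first onto the second. As $\phi(a)=\rho_2\ne z$, we get $\phi(a)=a'$ and $\phi(z')=z$. Consequently, $\phi$ maps $D$ onto $U\cup\{z'\}$, and $\tau=\psi^{-1}\circ\phi|_D$ is a permutation of $D$. For every $Q\subseteq D$,
$$\omega(Q)=w(\{a,z'\}\cup Q)=w(\{a',z\}\cup\phi(Q))=\omega(\tau(Q)).$$
By Step II, $\tau=\tau_{\mathcal C}$ for some $\mathcal C$. The iterates of $\phi$ from $a'=\rho_2$ visit all of $U$. By Step I, $\mathcal C$ is an exact cover. $\blacksquare$

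### B. From Weights to Columns: Proof of Lemma 2

Let $r=|R|$ and $L=1+\sum_Sw(S)$. For $T\subseteq R$ with $|T|\le4$, put
$$\mu(T)=L+\sum_{S\supseteq T}(-1)^{|S\setminus T|}w(S).$$
Then $1\le\mu(T)<2L$. The matrix $M$ has row set $R$. For each such $T$, it has $2\mu(T)$ copies of the column that is 0 on $T$ and 1 elsewhere. It has polynomial size and at least $r$ columns.

Taking $T=\emptyset$ shows that $M$ has at least two all-ones columns. After at most one row and one column are deleted, one of these columns survives and is adjacent to every remaining row. Every other remaining column has at least $r-5\ge1$ ones. Hence $M$ is robustly connected.

For $S\subseteq R$, let $\kappa(S)$ be the number of columns that vanish on $S$. The sum of $(-1)^{|S'\setminus T|}$ over all $T$ with $S\subseteq T\subseteq S'$ is 1 if $S'=S$ and 0 otherwise. Since $w$ vanishes on sets of more than four elements, it follows that
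$$\kappa(S)=2L\cdot|\{T:\ S\subseteq T\subseteq R,\ |T|\le4\}|+2w(S).$$
The first term depends only on $|S|$. Thus an ordering $\rho_1,\dots,\rho_r$ with successor map $\phi$ is stationary if and only if
$$\kappa(S)=\kappa(\phi(S))\quad\text{for all }S\subseteq R\setminus\{\rho_r\}. \tag{6}$$

Fix an ordering of the rows, and read each column as a binary word of length $r$. Its *prefix* and *suffix* are the words formed by its first and last $r-1$ letters. An ordering of the columns gives a Hankel matrix exactly when the suffix of each column equals the prefix of the next. Observe that $\kappa(S)$ counts the prefixes that vanish on a certain set of positions, and $\kappa(\phi(S))$ counts the suffixes that vanish on the same positions.

Suppose that a Hankel ordering of the columns exists. After removing the first prefix and the last suffix, the multisets of prefixes and suffixes coincide. Therefore $|\kappa(S)-\kappa(\phi(S))|\le1$. Both numbers are even, so (6) holds.

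Conversely, suppose that (6) holds. By inclusion–exclusion, each word of length $r-1$ occurs equally often as a prefix and as a suffix. Form the directed multigraph whose vertices are the words of length $r-1$ with at most four zeros, with one arc from the prefix to the suffix of each column. Every vertex has equal in-degree and out-degree.

Appending a 1 to any vertex gives a column of $M$. Repeating this step leads to the all-ones vertex, so the multigraph is weakly connected. It therefore has an Euler circuit. Listing the columns in the order of this circuit gives a Hankel matrix. $\blacksquare$

### C. Padding: Proof of Lemma 3

We work with Toeplitz forms, which is equivalent.

Suppose that $T(i,j)=t_{j-i}$ is a Toeplitz form of $M$. The Kronecker product $T\otimes I_k$ is a row and column permutation of $M^{\oplus k}$. Its $(i,j)$ entry is $t_{(j-i)/k}$ when $k$ divides $j-i$, and is zero otherwise. So it is Toeplitz.

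Conversely, suppose that $M^{\oplus k}$ has been reordered into a Toeplitz matrix, and let $\Gamma$ be its graph. The components of $\Gamma$ are the $k$ copies of the graph of $M$. Obtain $\Gamma^-$ by deleting the last row and the last column, and $\Gamma^+$ by deleting the first row and the first column. By robust connectivity, each of $\Gamma^-$ and $\Gamma^+$ has exactly $k$ components, one inside each copy.

Increasing every row and column index by one is an isomorphism from $\Gamma^-$ to $\Gamma^+$. It therefore induces a permutation $\pi$ of the $k$ copies. If row $i$ lies in a copy $C$ and is not the last row, then row $i+1$ lies in $\pi(C)$. The same holds for columns.

Every copy contains a row, so the orbit under $\pi$ of the copy containing row 1 includes all the copies. Hence $\pi$ is a $k$-cycle. It follows that the rows of any one copy occupy a residue class modulo $k$, and so do its columns. The submatrix of a Toeplitz matrix on two arithmetic progressions with the same difference is again Toeplitz. This submatrix is a Toeplitz form of $M$. $\blacksquare$
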